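\documentclass[reqno,11pt]{amsproc}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{aliascnt}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=6pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt,topsep=6pt}

\newtheorem{dummy}{}[section]
\newcommand{\newsharedtheorem}[3]{%
	\newaliascnt{#1}{dummy}%
	\newtheorem{#1}[#1]{#2}%
	\aliascntresetthe{#1}%
	\crefname{#1}{#2}{#3}%
}
\newsharedtheorem{theorem}{Theorem}{Theorems}
\newsharedtheorem{lemma}{Lemma}{Lemmas}
\newsharedtheorem{corollary}{Corollary}{Corollaries}
\newsharedtheorem{question}{Question}{Questions}
\newsharedtheorem{definition}{Definition}{Definitions}
\theoremstyle{remark}
\newsharedtheorem{remark}{Remark}{Remarks}
\numberwithin{equation}{section}

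\newcommand{\newterm}[1]{\textbf{#1}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FreeGS}{\mathsf{FreeGS}}
\newcommand{\Infl}{\mathsf{Infl}}
\newcommand{\Start}{\mathsf{start}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\conv}{conv}

\title[Free probabilistic theories and network correlations]{Free probabilistic theories and the undecidability of network correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	The shape of a network constrains the correlations that can occur in it, even if nothing is assumed about the physics of its sources.
	In a Bell scenario, these theory-independent constraints are the no-signaling equations.
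	It has been an open problem whether they also have a computable description in networks with several independent sources.
	We show that they do not.
	In the triangle network with no settings and a fixed number of outcomes, it is undecidable whether a rational distribution is realizable in some generalized probabilistic theory, and the realizable distributions do not form a semialgebraic set.
	With a fixed number of settings, both statements persist in the presence of shared randomness, so that genuine tripartite nonlocality in the sense of Coiteux-Roy, Wolfe and Renou is undecidable as well.
	Among networks with bipartite sources, realizability is decidable exactly for forests.
	The theories that we need are built from free categories of hypergraph cospans, adapting the construction of free Markov categories by Fritz and Liang.

	As a further application, we give a Bell inequality that separates general bipartite resources from wirings of bipartite no-signaling boxes.
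\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of Bell nonlocality has been extended from experiments with a single source to \newterm{networks}, in which several independent sources each serve only some of the parties~\cite{fritz2012,tavakoli}.
As for a single source, one compares three sets of correlations: the classical ones, the quantum ones, and those that are possible in any \newterm{generalized probabilistic theory} (GPT) at all.
The third set was defined by Henson, Lal and Pusey~\cite{hlp}, and we denote it by $\cG$.
In a Bell scenario it is the no-signaling polytope, and thus the simplest of the three.

Much less is known about $\cG$ for the \newterm{triangle network}, where each two of three parties share a source.
It is subject to nontrivial inequalities, which for example exclude a random bit common to all three parties~\cite{hlp}.
A general method for finding such inequalities is the \newterm{non-fanout inflation} of Wolfe, Spekkens and Fritz~\cite{wsf}, in which copies of the devices are rewired into larger networks.
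It has been developed further in~\cite{gisin,beigi}, and by Coiteux-Roy, Wolfe and Renou~\cite{cwr}, who call a correlation \newterm{genuinely LOSR tripartite nonlocal} if it lies outside the convex hull $\conv \cG$ for the triangle.
The method produces an infinite sequence of necessary conditions.
The review by Tavakoli, Pozas-Kerstjens, Luo and Renou~\cite{tavakoli} names it as an important open problem whether the most general network correlations can be characterized by simple and computable conditions that are both necessary and sufficient.

We settle this problem in the negative. In detail, our results are the following.
\begin{itemize}
	\item The positivity problem of any finitely generated semigroup of rational matrices occurs as an affine slice of $\cG$, and also of $\conv\cG$, for the triangle and for every longer cycle (\Cref{universality}).
	\item There is a fixed triangle scenario without settings in which membership in $\cG$ is $\Pi^0_1$-complete and $\cG$ is not semialgebraic (\Cref{undecidable}).
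	\item There is a fixed triangle scenario with settings in which the same holds for $\conv\cG$. Thus genuine LOSR tripartite nonlocality is undecidable, and no finite list of Bell inequalities, linear or polynomial, characterizes it.
	\item For a network with bipartite sources, membership is decidable for all numbers of settings and outcomes if and only if the network is a forest (\Cref{dichotomy}).
\end{itemize}
In addition, \Cref{sec_wirings} exhibits a correlation in $\cG$ that cannot be approximated by wirings of bipartite no-signaling boxes with shared randomness.
Such a separation was conjectured in~\cite[Section~V.C]{cwr} and is recorded as unproven in~\cite{bp}.

\subsection*{Related work}

Classical network correlations form a semialgebraic set with decidable membership~\cite{rosset}, and inflation with fanout converges to it~\cite{nw}.
Quantum correlations are undecidable~\cite{fms} and not semialgebraic~\cite{gjl} already in fixed Bell scenarios.
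Those results concern operator algebras and have no bearing on $\cG$, which is a polytope there.

The closest earlier result is due to Massar~\cite{massar}.
He shows that it is undecidable whether given transformations, or given entangled states and effects on a translation-invariant family of systems, can be added consistently to a GPT.
In that problem the states and effects are part of the input.
In ours the input is a table of probabilities, and the theory is existentially quantified, with no bound on its dimension.
The inconsistency of one candidate model therefore proves nothing, and most of our work goes into excluding all other models.

\subsection*{The role of free categories}

To show that a correlation belongs to $\cG$, one has to produce a whole theory.
We do so with the key idea of Fritz and Liang~\cite{fl}, who describe the morphisms of a free gs-monoidal category as acyclic, left monogamous cospans of hypergraphs, and who express the normalization of probability as the removal of \emph{eliminable boxes}.
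The closed diagrams of this kind in which no wire is copied are exactly the non-fanout inflations.
A theory can then be specified by assigning a number to each closed diagram, compatibly with the elimination of boxes (\Cref{realization}).

That the inflation constraints describe $\cG$ is already asserted in~\cite[Section~II.B]{cwr} for the networks considered there, and we do not claim this statement as ours.
We give a proof for all causal structures, including the convergence of the associated linear programs, because our results depend on it.

\subsection*{How can a finite table hold a computation?}

Inflating a cycle produces arbitrarily long paths, along which the outcomes form a $1$-dependent process.
The given correlation only prescribes the marginals of this process on adjacent pairs, and these usually leave much freedom.
A classical exception is a binary process in which no two adjacent sites are both $1$.
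Its law is determined by inclusion--exclusion, as in Shearer's analysis of the local lemma~\cite{shearer}.

We build a matrix-valued version of this exception.
Each party either announces a hidden value or stays silent.
After an announcement, the conditional probabilities of the next party are extremal, and hence cannot depend on the more distant past.
The probabilities after a run of silent parties then follow by subtraction, and they turn out to be matrix products.

Several ingredients are borrowed.
These are the conversion of matrices to stochastic ones~\cite{turakainen}, the encoding of Post's correspondence problem in probabilistic automata~\cite{paz,bc,rote}, Popescu--Rohrlich boxes with many outcomes~\cite{barrett}, and the use of sources to supply settings~\cite{fritz2012}.

\subsection*{Open questions}

Our numbers of outcomes are fixed but very large, and our undecidability results concern exact membership.
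We do not know the answer to either part of the following.

\begin{question}
	For the triangle network:
	\begin{enumerate}[label=(\roman*)]
		\item Is $\cG$ semialgebraic if there are no settings and the outcomes are binary?
		\item Can the distance from a rational point to $\cG$ be computed to any given precision?
	\end{enumerate}
\end{question}

\subsection*{Notation and conventions}

Monoidal categories are strict.
We write $\one$ for an all-ones column vector.
For matrices $A_a$ and a word $w = a_1 \cdots a_\ell$, we put $A_w \coloneqq A_{a_1} \cdots A_{a_\ell}$, and words may be empty.
A set is \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities with real coefficients.
A problem is in $\Pi^0_1$ if its complement is recursively enumerable, and completeness refers to many-one reductions.

\section{Operational theories and causal scenarios}

The literature contains several axiomatizations of GPTs.
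We state a very weak one and a strong one, and \Cref{realization} will show that they lead to the same correlations.

\begin{definition}
	\label{theory}
	An \newterm{operational theory} is a symmetric monoidal category $\cC$ together with a monoid homomorphism $\Pr : \cC(I,I) \to (\R_{\ge 0}, \cdot)$ and morphisms $\del_A : A \to I$ satisfying $\del_{A \otimes B} = \del_A \otimes \del_B$ and $\del_I = \id_I$.
	A \newterm{test} from $A$ to $B$ is a finite family of morphisms $f_y : A \to B$ with
	\begin{equation}
		\label{test}
		\sum_y \Pr(\del_B \circ f_y \circ s) = \Pr(\del_A \circ s) \qquad \forall s : I \to A.
	\end{equation}
	An operational theory is a \newterm{GPT} if in addition:
	\begin{enumerate}[label=(\roman*)]
		\item Every hom-set is a convex cone in a real vector space, $\circ$ and $\otimes$ are bilinear, and $\Pr$ is a linear bijection.
		\item A morphism $f : A \to B$ is determined by the numbers $\Pr(e \circ (f \otimes \id_{A'}) \circ s)$, taken over all objects $A'$ and all $s : I \to A \otimes A'$ and $e : B \otimes A' \to I$.
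		\item Every nonzero morphism has a positive multiple that belongs to a test.
	\end{enumerate}
\end{definition}

\begin{definition}
	A \newterm{scenario} consists of a finite directed acyclic graph $\Gamma$, nonempty finite sets $X_v$ of \newterm{settings} and $Y_v$ of \newterm{outcomes} for each vertex $v$, and a set of observed events
	\[
		\Omega \: \subseteq \: \prod_v X_v \times \prod_v Y_v.
	\]
	A vector $p \in \R^\Omega$ is \newterm{realizable} in an operational theory if one can choose an object for each edge, and for each $v$ and $x \in X_v$ a test $(f_{v,x,y})_{y \in Y_v}$ from the incoming to the outgoing objects of $v$, with the following property.
	For every $(x,y) \in \Omega$, wiring the $f_{v,x_v,y_v}$ together along $\Gamma$ and applying $\Pr$ gives $p(y|x)$.

	We write $\cG \subseteq \R^\Omega$ for the set of vectors that are realizable in some operational theory.
\end{definition}

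\begin{remark}[Other definitions]
	Henson, Lal and Pusey~\cite{hlp} work with the causal theories of Chiribella, D'Ariano and Perinotti~\cite{cdp}.
	The events of such a theory form an operational theory, and its tests satisfy~\eqref{test}.
	Conversely, the tests of a GPT are closed under sequential and parallel composition, mixing, merging of outcomes and conditioning on earlier outcomes, and $\del_A$ is the only one-element test from $A$ to $I$.
	They therefore form a causal theory, so that this notion lies between the two of \Cref{theory}.

	The graphs of~\cite{hlp} may also have edges out of observed variables.
	To cover these, delete each such edge, make the value of its tail part of the setting of its head, and let $\Omega$ consist of the events in which these settings agree with the actual outcomes.
\end{remark}

A \newterm{network} is a finite simple graph, whose vertices we call \newterm{parties} and whose edges we call \newterm{sources}.
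In a scenario on a network, $\Gamma$ has an arrow from each source to each of its two parties, the sources have a single setting and a single outcome, and all events are observed.
The scenario is \newterm{without settings} if every party has a single setting too.
Giving all parties access to shared randomness replaces $\cG$ by $\conv\cG$.

\section{Construction of free theories}
\label{sec_free}

Fix a scenario.
Following~\cite{fl}, a \newterm{hypergraph} has a set of wires and a set of boxes, and each box has an ordered list of input wires and one of output wires.
Let $\Sigma$ be the hypergraph whose wires are the edges of $\Gamma$ and whose boxes are the triples $(v,x,y)$ with $x \in X_v$ and $y \in Y_v$.
The inputs and outputs of $(v,x,y)$ are the incoming and outgoing edges of $v$, in some fixed order.

The free gs-monoidal category $\FreeGS_\Sigma$ of~\cite{fl} has lists of wires of $\Sigma$ as objects.
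Its morphisms, which we call \newterm{diagrams}, are the isomorphism classes of cospans
\[
	\begin{tikzcd}[row sep=small]
		& G \\
		\underline{m} \ar{ur} & & \underline{n} \ar{ul}
	\end{tikzcd}
\]
of finite $\Sigma$-labeled hypergraphs subject to three conditions: the two interfaces have no boxes, $G$ is acyclic, and every wire of $G$ is produced exactly once, either by the input interface or as an output of a box.
The last condition is left monogamy.
Composition is by pushout, and the tensor product is disjoint union.

\begin{definition}
	A \newterm{use} of a wire is an occurrence of it as an input of a box or in the output interface.
	A diagram is \newterm{copy-free} if every wire has at most one use.
	An \newterm{inflation} is a copy-free diagram $I \to I$.
\end{definition}

When two copy-free diagrams are composed, each wire on the middle interface trades its one use for the uses of its partner in the second diagram.
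Hence the copy-free diagrams form a symmetric monoidal subcategory $\Infl_\Sigma \subseteq \FreeGS_\Sigma$.
It contains the discard morphisms $\del$, which consist of unused input wires.

\begin{lemma}
	\label{evaluation}
	Let $\cC$ be a symmetric monoidal category.
	Choose an object $A_e$ and a morphism $d_e : A_e \to I$ for every wire $e$ of $\Sigma$, and a morphism of the appropriate type for every box of $\Sigma$.
	Then this choice extends to a strict symmetric monoidal functor $\Infl_\Sigma \to \cC$ with $\del_e \mapsto d_e$.
\end{lemma}

\begin{proof}
	Let $\Sigma'$ be $\Sigma$ with an additional box $e \to I$ for each wire $e$.
	Attaching such a box to every unused wire preserves composition and tensor product.
	It identifies $\Infl_\Sigma$ with the category of acyclic cospans over $\Sigma'$ in which every wire is produced exactly once and used exactly once.
	This is the free symmetric monoidal category on $\Sigma'$~\cite{bonchi}.
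\end{proof}

An inflation is thus an assembly of copies of the vertices of $\Gamma$, each labeled with a setting and an outcome, in which all inputs are connected and some outputs may be left over.
Each event $o \in \Omega$ determines an inflation $D_o$ with exactly one box over each vertex.

As in~\cite[Section~6]{fl}, a box $b$ of an inflation $D$ is \newterm{eliminable} if none of its outputs is used.
We then write $D - b$ for the result of removing $b$ and its output wires, and $D[b \mapsto y]$ for the result of changing the outcome of $b$ to $y$.
In a free Markov category, $D$ and $D - b$ are identified.
Since our boxes stand for single outcomes of tests, we impose this relation only after summation.

\begin{definition}
	A \newterm{valuation} assigns a number $\omega(D) \ge 0$ to every inflation, such that the empty inflation has value $1$ and
	\begin{equation}
		\label{elimination}
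		\sum_y \omega(D[b \mapsto y]) = \omega(D - b)
	\end{equation}
	for every eliminable box $b$.
	It is \newterm{multiplicative} if $\omega(D \otimes E) = \omega(D) \, \omega(E)$ for all $D$ and $E$.
	A \newterm{valuation of level $K$} is defined like a valuation, but only on the finitely many inflations with at most $K$ boxes over each vertex.
\end{definition}

For a diagram $D$, let $(D^y)_y$ be the family obtained by reassigning the outcomes of its boxes in all possible ways.
By acyclicity, the boxes of an inflation $D$ can be eliminated one after another. This gives
\begin{equation}
	\label{total}
	\sum_y \omega(D^y \otimes E) = \omega(E),
\end{equation}
and in particular $\omega(D \otimes E) \le \omega(E) \le 1$.

\begin{theorem}
	\label{realization}
	For any scenario and $p \in \R^\Omega$, the following are equivalent:
	\begin{enumerate}
		\item\label{r_op} $p \in \cG$.
		\item\label{r_gpt} $p$ is realizable in a GPT.
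		\item\label{r_val} There is a multiplicative valuation with $\omega(D_o) = p(o)$ for all $o \in \Omega$.
		\item\label{r_lp} For every $K \ge 2$, there is a valuation of level $K$ with
			\begin{equation}
				\label{lp}
				\omega(D_o) = p(o), \qquad \omega(D_o \otimes D_o) = p(o)^2 \qquad \forall o \in \Omega.
			\end{equation}
	\end{enumerate}
	Moreover, $\cG$ is compact, and $p \in \conv\cG$ if and only if \ref{r_lp} holds with the second equation of~\eqref{lp} omitted.
\end{theorem}

For given $p$ and $K$, condition \ref{r_lp} is a linear program.
The proof uses three known devices: the quotient by null morphisms, as in~\cite{bhmv,fls}; the multiplicativity of extreme functionals, as in the ring theorem of Vershik and Kerov~\cite{vk}; and the second moment argument of~\cite{nw}.

\begin{proof}
	The implications \ref{r_gpt}$\Rightarrow$\ref{r_op} and \ref{r_val}$\Rightarrow$\ref{r_lp} are immediate.

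	Assume \ref{r_op}.
	By \Cref{evaluation}, the realization extends to a functor $F$ on $\Infl_\Sigma$ that preserves $\del$, and we put $\omega(D) \coloneqq \Pr(F(D))$.
	This is multiplicative and has the right values on the $D_o$.
	If $b$ is eliminable in $D$, then let $s$ be the diagram obtained from $D - b$ by making the input wires of $b$ the output interface.
	Then $D = \del \circ b \circ s$ and $D - b = \del \circ s$, so that~\eqref{elimination} is an instance of~\eqref{test}.
	This proves \ref{r_val}.

	Assume \ref{r_val}.
	Consider the category of formal real linear combinations of copy-free diagrams, and extend $\omega$ linearly.
	Call a morphism $f$ \emph{null} if
	\[
		\omega(e \circ (f \otimes \id_{A'}) \circ s) = 0
	\]
	for all objects $A'$ and all diagrams $s$ and $e$ that make the composite closed.
	Composing or tensoring $f$ with a diagram can be absorbed into $s$ and $e$, so the quotient by the null morphisms is a symmetric monoidal category.
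	Let $\cC_\omega$ be its subcategory of classes of nonnegative combinations.
	For $f : I \to I$, multiplicativity turns the left-hand side above into $\omega(f) \, \omega(e \circ s)$.
	Hence $\Pr \coloneqq \omega$ identifies $\cC_\omega(I,I)$ with $\R_{\ge 0}$, and the first two GPT axioms hold by construction.

	For every diagram $D : A \to B$, the family $(D^y)_y$ is a test, since eliminating the boxes of $D$ from $\del_B \circ D^y \circ s$ leaves $\del_A \circ s$.
	By mixing such tests and merging outcomes, every convex combination of diagrams belongs to a test.
	Thus $\cC_\omega$ is a GPT, and the tests consisting of single boxes realize $p$.
	This proves \ref{r_gpt}.

	For the remaining claims, let $\mathcal{V}$ be the set of all valuations.
	It is convex, and compact under pointwise convergence.
	We show that every extreme point $\omega$ is multiplicative.
	Fix an inflation $D$.
	Each function $E \mapsto \omega(D^y \otimes E)$ satisfies~\eqref{elimination} and is bounded by its value $\omega(D^y)$ on the empty inflation.
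	It is therefore either zero or $\omega(D^y)$ times a valuation.
	So~\eqref{total} is a convex decomposition of $\omega$, and extremality gives $\omega(D^y \otimes E) = \omega(D^y) \, \omega(E)$.

	Now assume \ref{r_lp}.
	The finite-level solutions take values in $[0,1]$, so a subsequence converges pointwise to a valuation satisfying~\eqref{lp}.
	At this valuation, the continuous affine function
	\[
		\omega \longmapsto \sum_{o \in \Omega} \left( \omega(D_o \otimes D_o) - 2 p(o) \, \omega(D_o) + p(o)^2 \right)
	\]
	vanishes.
	Its minimum over $\mathcal{V}$ is attained at an extreme point, where it equals $\sum_o (\omega(D_o) - p(o))^2$.
	This extreme point witnesses \ref{r_val}.

	Finally, the multiplicative valuations form a closed subset of $\mathcal{V}$, so that $\cG$ and $\conv\cG$ are compact.
	By the Krein--Milman theorem, $\conv\cG$ is the image of $\mathcal{V}$ under $\omega \mapsto (\omega(D_o))_o$.
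	The last claim follows by passing to a convergent subsequence as before.
\end{proof}

\begin{remark}
	\label{cwr_remark}
	For the triangle, the connected inflations are paths and rings.
	The definition in~\cite[Section~II.B]{cwr} asks for a no-signaling correlation on every disjoint union of rings whose marginals agree on isomorphic subnetworks, agree with $p$ where applicable, and factorize over subnetworks without a common source.
	A multiplicative valuation provides these correlations.
	Conversely, a sufficiently large union of rings contains every inflation of level $K$, up to isolated sources, and so provides a solution of~\eqref{lp}.
	The two sets defined in~\cite{cwr} for the triangle are therefore $\cG$ and $\conv\cG$.
\end{remark}

\section{The universality theorem}
\label{sec_univ}

We now show that cycles can express the positivity of arbitrary matrix products.

\begin{theorem}
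	\label{universality}
	Let $n \ge 3$, let $(A_a)_{a \in \Lambda}$ be a finite family of rational $r \times r$ matrices, and let $v \in \mathbb{Q}^r$ be a nonzero column vector.
	Then there are two scenarios on the $n$-cycle, the second one without settings, and affine maps $u \mapsto p_u$ and $u \mapsto \hat{p}_u$ with rational coefficients into their respective spaces $\R^\Omega$, such that the following are equivalent for every row vector $u \in [-1,1]^r$:
	\begin{enumerate}[label=(\roman*)]
		\item\label{u_pos} $u A_w v \ge 0$ for all words $w$ over $\Lambda$.
		\item\label{u_G} $p_u \in \cG$.
		\item\label{u_conv} $p_u \in \conv\cG$.
		\item\label{u_hat} $\hat{p}_u \in \cG$.
	\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.
We define $p_u$ through a hidden variable model with one response that can have negative weight, and show that \ref{u_pos} makes this model a valuation.
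For the converse, we show that every realization has to reproduce the probabilities that this model assigns to certain paths.

\subsection*{The matrices}

After a rational change of basis and a fixed positive rescaling of $u$, we can assume that $v = \one$ while still $u \in [-1,1]^r$.
After a positive rescaling of the $A_a$, we can also assume that their entries lie in $[-1,1]$.
Neither step affects \ref{u_pos}.

On $S_0 \coloneqq \{\pm 1\} \times \{1,\ldots,r\}$, define stochastic matrices $M_a$, a column vector $f$ with entries in $\{0,1\}$ and a probability row vector $\pi$ by
\[
	M_a((\varepsilon,i),(\delta,j)) \coloneqq \frac{1 + \varepsilon\delta A_a(i,j)}{2r}, \qquad
	f(\varepsilon,i) \coloneqq \frac{1 + \varepsilon}{2}, \qquad
	\pi(\varepsilon,i) \coloneqq \frac{1 + \varepsilon u_i}{2r}.
\]
Induction on $|w|$ gives $(M_w f)(\varepsilon,i) = \frac12 + \frac{\varepsilon}{2} r^{-|w|} (A_w v)_i$, and therefore
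\[
	\pi M_w f = \tfrac12 + \tfrac12 \, r^{-|w|-1} \, u A_w v.
\]
We add four states to obtain $S \coloneqq \{z,c_1,c_2,c_3\} \sqcup S_0$.
In this order of the states, put
\[
	N_a \coloneqq
	\begin{pmatrix}
		1 & 0 & 0 & 0 & 0 \\
		1 & 0 & 1 & 1 & 0 \\
		1 & 1 & 0 & 1 & 0 \\
		1 & 1 & 1 & 0 & 0 \\
		\one & \one & 0 & 0 & M_a
	\end{pmatrix},
	\qquad
	g \coloneqq \begin{pmatrix} -1 \\ 1 \\ 1 \\ 1 \\ f \end{pmatrix},
	\qquad
	\sigma \coloneqq \begin{pmatrix} \tfrac12 & 0 & 0 & 0 & \pi \end{pmatrix}.
\]
Then $g_w \coloneqq N_w g$ satisfies
\begin{equation}
	\label{gw}
	g_w = (-1, \, 1, \, 1, \, 1, \, M_w f)^{\mathsf{T}}, \qquad\quad \sigma g_w = \tfrac12 \, r^{-|w|-1} \, u A_w v.
\end{equation}
In particular, $g_w$ is nonnegative away from $z$, and it sums to zero on each pair $\{z,c_i\}$.

Next we replace the $N_a$ by matrices of zeros and ones.
Choose a positive integer $Q$ such that all $Q N_a$ are integral, and put
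\[
	H \coloneqq S \times \{1,\ldots,Q\}, \qquad m \coloneqq |H|.
\]
We write $\bar{k} \in S$ for the first component of $k \in H$, and regard functions on $S$ as functions on $H$.
Let $Z$ be the set of $k$ with $\bar{k} = z$, and let $U_i$ be the set of $k$ with $\bar{k} \in \{z,c_i\}$.
For $j,k \in H$, let $B_a(j,k)$ be $1$ if the second component of $k$ is at most $Q N_a(\bar{\jmath},\bar{k})$, and $0$ otherwise.
Then $B_a(j,k) = 1$ whenever $k \in Z$, and for every function $h$ on $S$,
\begin{equation}
	\label{BN}
	\frac1m \sum_{k \in H} B_a(j,k) \, h(k) = \frac{1}{|S|} \, (N_a h)(j).
\end{equation}

\subsection*{The signed model}

Number the parties $1,\ldots,n$ around the cycle.
The \newterm{left source} of party $t$ is the one shared with $t - 1$, and its \newterm{right source} is the one shared with $t + 1$, where indices are modulo $n$.
We use the same terms for the copies in an inflation, where a source has at most one party on each side.
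Every party has the settings and outcomes
\[
	X \coloneqq \Lambda \sqcup \{\Start, \Stop\} \sqcup \{ \sL_{i,s}, \sR_{i,s} \mid i \in \{1,2,3\}, \: s \in \{0,1\} \},
	\qquad
	Y \coloneqq H \sqcup \{\bot,\top\}.
\]

Given an inflation, let every source carry an independent random tuple $(k,k^1,k^2,k^3) \in H^4$.
Its \newterm{value} $k$ is uniform on $H$.
If $k \notin U_i$, then $k^i \coloneqq k$, and otherwise $k^i$ is a fresh uniform element of $U_i$.
Each $k^i$ is then uniform on $H$ too.
Fix a permutation $\gamma$ of $H$ consisting of a single cycle.

Consider a party whose left source carries $(j,j^1,j^2,j^3)$ and whose right source carries $(k,k^1,k^2,k^3)$.
Depending on its setting, we assign \newterm{weights} to its outcomes as follows, with weight zero for all outcomes that are not mentioned.
\begin{itemize}
	\item For a letter $a \in \Lambda$, the outcome $\bot$ has weight $B_a(j,k)$, and the outcome $k$ has weight $1 - B_a(j,k)$.
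	\item For $\Start$ at a copy of party $1$, the outcome $\top$ has weight $\sigma(k)$, and $\bot$ has weight $1 - \sigma(k)$.
		At all other parties, $\bot$ has weight $1$.
	\item For $\Stop$, the outcome $\top$ has weight $g(j)$, and $\bot$ has weight $1 - g(j)$.
	\item For $\sR_{i,s}$, the outcome $k^i$ has weight $1$.
	\item For $\sL_{i,s}$, the outcome $j^i$ has weight $1$, unless $s = 1$ and the party has a left neighbor with setting $\sR_{i,1}$.
		In that case, $\gamma(j^i)$ has weight $1$.
\end{itemize}
Let $\omega_u(D)$ be the expectation of the product of the weights of all parties in $D$, and put
\[
	p_u(o) \coloneqq \omega_u(D_o).
\]
This is affine in $u$ with rational coefficients, since $D_o$ has only one copy of party $1$.

\begin{lemma}
	\label{signed}
	The function $\omega_u$ has all the properties of a multiplicative valuation, except possibly nonnegativity.
\end{lemma}

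\begin{proof}
	Multiplicativity follows from the independence of the sources, and a source without parties does not affect the expectation.
	It remains to check~\eqref{elimination} for a party $b$.
	The weights of its outcomes sum to $1$.
	Removing $b$ changes no other weight, unless $b$ has setting $\sR_{i,1}$ and has a right neighbor $b'$ with setting $\sL_{i,1}$.
	In that case, after summing over the outcomes of $b$, the source between the two occurs only in the weight of $b'$, and this weight involves no other source.
	Since $k^i$ and $\gamma(k^i)$ are both uniform, its expectation is the same with and without $b$.
\end{proof}

Since $n \ge 3$, two adjacent parties share only one source.
So by \Cref{signed}, the marginal of $p_u$ on two adjacent parties is given by $\omega_u$ on the path with these two parties and three sources.
We call these the \newterm{pair marginals} of $p_u$.

\subsection*{Positivity}

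By \Cref{realization}, the following proves \ref{u_pos}$\Rightarrow$\ref{u_G}.

\begin{lemma}
	If \ref{u_pos} holds, then $\omega_u(D) \ge 0$ for every inflation $D$.
\end{lemma}

\begin{proof}
	Only a party with setting $\Stop$ and outcome $\top$ can have negative weight.
	Starting from such a party, walk to the left for as long as the next party has a letter as its setting and $\bot$ as its outcome.
	This terminates on a ring too, since $\Stop$ is not a letter.
	Call the parties visited, including the initial one, a \emph{run}.
	Distinct runs are disjoint.

	Consider a run whose letters spell $w$ from left to right, and let $(k,k^1,k^2,k^3)$ be the tuple at the left source of its leftmost party.
	The sources between the parties of the run occur in no other weights.
	By~\eqref{BN}, averaging over them turns the product of the weights of the run into $|S|^{-|w|} g_w(k)$.
	Let $b$ be the party on the other side of the source with value $k$, if there is one.
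	There are four cases.
	\begin{itemize}
		\item The setting of $b$ is a letter.
			Its outcome is then not $\bot$, so its weight vanishes for $k \in Z$.
			We may therefore replace $g_w(k)$ by $\max(g_w(k),0)$.
		\item There is no $b$, or its weight does not involve its right source.
			Averaging over that source gives the factor $\E[g_w(k)] \ge 2/|S|$.
		\item The party $b$ is a copy of party $1$ with setting $\Start$.
			We average $g_w(k)$ together with the weight of $b$.
			For the outcome $\top$ this gives $\sigma g_w / |S|$, which is nonnegative by \ref{u_pos} and~\eqref{gw}.
			For the outcome $\bot$ it gives at least $(3 - \frac12)/|S|$.
		\item The setting of $b$ is $\sR_{i,s}$, and its outcome is some $y \in H$.
			Averaging $g_w(k)$ together with the weight of $b$ gives $g_w(y)/m \ge 0$ if $y \notin U_i$.
			It gives $0$ if $y \in U_i$, since $g_w$ sums to zero on $U_i$.
	\end{itemize}
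	In the last two cases, any other outcome of $b$ has weight zero.
	The operations for distinct runs concern distinct sources, and once they have all been carried out, every remaining factor is nonnegative.
\end{proof}

\subsection*{Removal of the settings}

The second scenario has the outcome set $X \times X \times Y$ at every party.
Each source gets an additional uniform label in $X$.
A party uses the label of its right source as its setting, and it reports both labels along with its outcome.
Thus we put
\[
	\hat{p}_u\big( (\xi_t,x_t,y_t)_{t=1}^n \big) \coloneqq
	\begin{cases}
		|X|^{-n} \, p_u(y|x) & \text{if } \xi_t = x_{t-1} \text{ for all } t, \\
		0 & \text{otherwise}.
	\end{cases}
\]
Suppose that $\omega$ is a multiplicative valuation for $p_u$.
An inflation $D$ of the second scenario determines an inflation $D'$ of the first, by reading each $(\xi,x,y)$ as the setting $x$ with the outcome $y$.
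Let $\hat\omega(D)$ be $\omega(D')$ times the probability that independent uniform labels on the sources of $D$ agree with all reported labels.
This is multiplicative, and summing first over $y$ and then over $\xi$ and $x$ verifies~\eqref{elimination}.
Hence \ref{u_G} implies \ref{u_hat}.

Since \ref{u_G} trivially implies \ref{u_conv}, it remains to derive \ref{u_pos} from each of \ref{u_conv} and \ref{u_hat}.

\subsection*{Chains}

We treat both cases at once by isolating the few properties of paths that we need.

\begin{definition}
	A \newterm{chain} $P$ assigns to every finite sequence of settings $x_1,\ldots,x_\ell \in X$ a probability distribution of outcomes $(y_1,\ldots,y_\ell) \in Y^\ell$, such that for every $t$:
	\begin{enumerate}[label=(C\arabic*)]
		\item\label{c_past} The law of $(y_1,\ldots,y_t)$ depends only on $x_1,\ldots,x_t$, and not on the later settings or their number.
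		\item\label{c_local} The law of $y_t$ depends only on $x_t$, and the law of $(y_t,y_{t+1})$ only on $x_t$ and $x_{t+1}$.
		\item\label{c_indep} The outcome $y_{t+2}$ is independent of $(y_1,\ldots,y_t)$.
	\end{enumerate}
	A \newterm{chain model} of $p_u$ is a finite convex combination $\bar{P}$ of chains, with strictly positive coefficients, under which $(y_t,y_{t+1})$ has the pair marginal of $p_u$ on the parties $t$ and $t+1$ modulo $n$, for every $t \ge 1$.
\end{definition}

\begin{lemma}
	Each of \ref{u_conv} and \ref{u_hat} implies that $p_u$ has a chain model.
\end{lemma}

\begin{proof}
	Consider the inflations that are paths with $\ell + 1$ sources and $\ell$ parties, the latter being copies of $1,2,\ldots,\ell$ modulo $n$.
	By~\eqref{elimination}, a valuation assigns consistent probability distributions to these paths, and the marginal on an interval depends only on the settings in that interval.
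	Eliminating a party disconnects the path.
	So for a multiplicative valuation, the outcomes to the left of any position are independent of those to its right.

	If \ref{u_conv} holds, then write $p_u$ as a convex combination of finitely many points of $\cG$.
	Their multiplicative valuations give the required chains.

	If \ref{u_hat} holds, then we obtain a process $(\xi_t,x_t,y_t)_{t \ge 1}$ with the independence property just stated.
	The marginals of $\hat{p}_u$ show that $\xi_{t+1} = x_t$ almost surely, that $(\xi_t,x_t,x_{t+1})$ is uniform, and that conditionally on this triple, $(y_t,y_{t+1})$ has the pair marginal of $p_u$ for the settings $x_t$ and $x_{t+1}$.
	Define $P$ by conditioning on $x_1,\ldots,x_\ell$.
	\begin{itemize}
		\item The label $x_t = \xi_{t+1}$ is uniform and independent of everything at the positions up to $t - 1$.
			So the conditioning is well-defined and \ref{c_past} holds.
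		\item The variables $x_{t-1},x_t,x_{t+1},y_t,y_{t+1}$ can be read off at the positions $t$ and $t+1$, and are thus jointly independent of $x_1,\ldots,x_{t-2}$.
			Hence $P$ has the pair marginals of $p_u$, which also gives \ref{c_local}.
		\item The variables $x_{t+1},x_{t+2},y_{t+2}$ can be read off at position $t+2$, and are thus jointly independent of everything at the positions up to $t$.
			This gives \ref{c_indep}. \qedhere
	\end{itemize}
\end{proof}

\subsection*{Rigidity}

Fix a chain model $\bar{P}$ of $p_u$, and let $P$ be any one of its chains.
An event concerning two adjacent outcomes that has probability zero under $p_u$ also has probability zero under $P$.
We use this without further mention.

A \newterm{reading} is a pair of a setting and an outcome which is either $(a,k)$ with $a \in \Lambda$ and $k \in H \setminus Z$, or $(\Stop,\top)$.
To a reading $(x,y)$ we associate a function $\rho_{x,y}$ on $H$ and a number $\beta_x$,
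\[
	\rho_{a,k}(j) \coloneqq \frac{1 - B_a(j,k)}{m}, \quad \beta_a \coloneqq \frac1m,
	\qquad\qquad
	\rho_{\Stop,\top}(j) \coloneqq g(j), \quad \beta_{\Stop} \coloneqq 1.
\]
Thus $\rho_{x,y}(j)$ is the average weight of the reading in the signed model when the left source has value $j$.
For $j \notin Z$, it is equal to $0$ or $\beta_x$.

\begin{lemma}
	\label{cap}
	Let $t \ge 1$.
	\begin{enumerate}
		\item\label{uniform} If $x_t = \sR_{i,0}$, then $y_t$ is uniform on $H$ under $P$. If $x_{t+1} = \sL_{i,0}$, then so is $y_{t+1}$.
		\item\label{bound} If $(x_t,y)$ is a reading and $F$ is an event concerning $y_1,\ldots,y_{t-1}$, then
			\[
				P(F, \, y_t = y) \le \beta_{x_t} \, P(F).
			\]
	\end{enumerate}
\end{lemma}

\begin{proof}
	For \ref{uniform}, let $\mu_s$ be the law of $y_t$ for the setting $\sR_{i,s}$, and let $\lambda_{s'}$ be the law of $y_{t+1}$ for the setting $\sL_{i,s'}$.
	These are well-defined by \ref{c_local}.
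	If both settings are used, then $y_{t+1} = \gamma^{ss'}(y_t)$ almost surely.
	Hence $\mu_0 = \mu_1 = \lambda_0 = \lambda_1$, and this law is invariant under $\gamma$.
	It is therefore uniform.

	In \ref{bound}, only the case where $x_t$ is a letter needs proof.
	Since $y \notin Z$, there is $i$ with $y \notin U_i$.
	By \ref{c_past}, we may take $x_{t+1} = \sL_{i,0}$.
	Then $y_t = y$ implies $y_{t+1} = y$ almost surely, and \ref{c_indep} together with \ref{uniform} gives
	\[
		P(F, \, y_t = y) \le P(F, \, y_{t+1} = y) = P(F)/m. \qedhere
	\]
\end{proof}

The next lemma is the main step.
It says that an announced value screens off the past, and that the shared randomness has no effect on the probability of a reading.

\begin{lemma}
	\label{rigid}
	Let $t \ge 1$, let $(x,y)$ be a reading, and let $x_{t+1} = x$.
	\begin{enumerate}
		\item\label{screen} If $x_t$ is a letter, $j \in H \setminus Z$, and $F$ is an event concerning $y_1,\ldots,y_{t-1}$, then
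			\[
				P(F, \, y_t = j, \, y_{t+1} = y) = \rho_{x,y}(j) \, P(F, \, y_t = j).
			\]
		\item\label{mean} We have $P(y_{t+1} = y) = \frac1m \sum_{j \in H} \rho_{x,y}(j)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We begin with an observation that applies to any setting $x_t$ and outcome $j$.
	Suppose that
	\begin{equation}
		\label{saturated}
		\bar{P}(y_t = j, \, y_{t+1} = y) = \theta \, \bar{P}(y_t = j) \qquad \text{with } \theta \in \{0,\beta_x\}.
	\end{equation}
	Then $P(F, \, y_t = j, \, y_{t+1} = y) = \theta \, P(F, \, y_t = j)$ for every chain $P$ of the model and every $F$ as in \ref{screen}.
	For $\theta = 0$ this is clear.
	For $\theta = \beta_x$, the differences
	\[
		\beta_x \, P(F, \, y_t = j) - P(F, \, y_t = j, \, y_{t+1} = y)
	\]
	are nonnegative by \Cref{cap}\ref{bound}.
	Adding those for $F$ and its complement and averaging over the chains gives zero by~\eqref{saturated}.
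	So each of them vanishes.

	In \ref{screen}, the outcome $j$ has nonzero weight in the signed model only if the source between the two parties has value $j$.
	Hence the pair marginal satisfies~\eqref{saturated} with $\theta = \rho_{x,y}(j)$, and the claim follows.

	For \ref{mean}, we choose $i$ such that the average of $\rho_{x,y}$ over $U_i$ lies in $\{0,\beta_x\}$.
	If $x = \Stop$, then this average is zero for every $i$.
	If $(x,y) = (a,k)$, then we take $i$ with $N_a(c_i,\bar{k}) = 0$, which exists since $\bar{k} \neq z$.
	Since also $N_a(z,\bar{k}) = 0$, the function $\rho_{a,k}$ is constantly $1/m$ on $U_i$.

	By \ref{c_local}, we may take $x_t = \sR_{i,0}$.
	Then~\eqref{saturated} holds for every $j \in H$, where $\theta = \theta_j$ is $\rho_{x,y}(j)$ for $j \notin U_i$ and the above average for $j \in U_i$.
	The observation and \Cref{cap}\ref{uniform} now give
	\[
		P(y_{t+1} = y) = \sum_{j \in H} \theta_j \, P(y_t = j) = \frac1m \sum_{j \in H} \rho_{x,y}(j). \qedhere
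	\]
\end{proof}

\subsection*{The recurrence}

We can now derive \ref{u_pos}.
Let $w = a_1 \cdots a_\ell$, and consider the sequence of settings $\Start, a_1, \ldots, a_\ell$.
For $1 \le t \le \ell + 1$, let $F_t$ be the event
\[
	y_1 = \top, \qquad y_2 = \cdots = y_t = \bot,
\]
and define measures $\nu_t$ on $H$ by
\[
	\nu_1(k) \coloneqq \frac{\sigma(k)}{m}, \qquad \nu_{t+1}(k) \coloneqq \frac1m \sum_{j \in H} \nu_t(j) \, B_{a_t}(j,k).
\]
We write $\nu_t[h] \coloneqq \sum_k \nu_t(k) h(k)$.
Since $B_a(j,k) = 1$ for $k \in Z$, the definition of $\rho_{a,k}$ gives
\begin{equation}
	\label{nu_rec}
	\nu_{t+1}[h] = \nu_t[1] \cdot \frac1m \sum_{k \in H} h(k) \: - \sum_{k \in H \setminus Z} \nu_t[\rho_{a_t,k}] \, h(k).
\end{equation}
We claim that for every reading $(x,y)$,
\begin{equation}
	\label{forced}
	\bar{P}(F_t) = \nu_t[1], \qquad\quad \bar{P}(F_t, \, y_{t+1} = y) = \nu_t[\rho_{x,y}],
\end{equation}
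where the first $t$ settings are as above and $x_{t+1} = x$.

For $t = 1$, this is a statement about the pair marginal on the parties $1$ and $2$, and it holds by definition of $p_u$.
For the induction step, let $x_{t+1} = a_t$.
Almost surely, $y_{t+1}$ is $\bot$ or lies in $H \setminus Z$.
Therefore
\[
	\bar{P}(F_{t+1}) = \nu_t[1] - \sum_{k \in H \setminus Z} \nu_t[\rho_{a_t,k}] = \nu_{t+1}[1]
\]
by~\eqref{nu_rec}.
With $x_{t+2} = x$, every chain $P$ of the model satisfies
\begin{align*}
	P(F_{t+1}, \, y_{t+2} = y)
	& = P(F_t, \, y_{t+2} = y) - \sum_{k \in H \setminus Z} P(F_t, \, y_{t+1} = k, \, y_{t+2} = y) \\
	& = P(F_t) \cdot \frac1m \sum_{k \in H} \rho_{x,y}(k) - \sum_{k \in H \setminus Z} P(F_t, \, y_{t+1} = k) \, \rho_{x,y}(k).
\end{align*}
Here the first term was evaluated by \ref{c_indep} and \Cref{rigid}\ref{mean}, and the second by \Cref{rigid}\ref{screen}.
This identity is linear in $P$, so it also holds for $\bar{P}$.
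By the induction hypothesis and~\eqref{nu_rec}, its right-hand side is then $\nu_{t+1}[\rho_{x,y}]$.
This proves~\eqref{forced}.

Finally, take $t = \ell + 1$ and the reading $(\Stop,\top)$.
By~\eqref{BN},
\[
	0 \le \bar{P}(F_{\ell+1}, \, y_{\ell+2} = \top) = \nu_{\ell+1}[g] = |S|^{-\ell-1} \, \sigma g_w.
\]
In view of~\eqref{gw}, this says that $u A_w v \ge 0$, and the proof of \Cref{universality} is complete.

\begin{remark}
	\label{finite_dim}
	If \ref{u_pos} holds, then the theory $\cC_{\omega_u}$ has finite-dimensional hom-sets.
	To see this, associate to each wire the vector space with basis $H^4 \times \{0,1,2,3\}$.
	A source is the sum of the tensor squares of the basis vectors, each weighted by the probability of its tuple in $H^4$.
	A party fixes the last index on its right to $i$ if its setting is $\sR_{i,1}$, and to $0$ otherwise, and it uses the last index on its left to decide whether to apply $\gamma$.
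	Discarding in place of the party to the left of a source fixes this index to $0$, and all other indices are summed over.
	By \Cref{evaluation}, this defines a functor to real matrices that computes $\omega_u$.
	Every linear combination in its kernel is null, which proves the claim.
	So \ref{u_G} is also equivalent to realizability in a finite-dimensional GPT.
\end{remark}

\section{Undecidability}
\label{sec_undec}

Our main result follows upon choosing suitable matrices.
By \newterm{membership} in a subset of $\R^\Omega$ we mean the problem whose input is a rational vector, with the scenario held fixed.

\begin{theorem}
	\label{undecidable}
	Let $n \ge 3$.
	\begin{enumerate}
		\item There is a scenario without settings on the $n$-cycle for which $\cG$ is not semialgebraic and has $\Pi^0_1$-complete membership.
		\item There is a scenario on the $n$-cycle for which both $\cG$ and $\conv\cG$ have these two properties.
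	\end{enumerate}
\end{theorem}

\begin{proof}
	By \Cref{realization}, a rational vector lies outside $\cG$ if and only if one of a computable sequence of rational linear programs is infeasible.
	The same holds for $\conv\cG$.
	Membership is therefore in $\Pi^0_1$.

	For hardness, we use the following form of Post's correspondence problem.
	There is a finite family of pairs of words $(\alpha_a,\alpha'_a)_{a \in \Lambda}$ such that it is $\Pi^0_1$-complete to decide, given a further pair $(\alpha,\alpha')$, whether
	\begin{equation}
		\label{pcp}
		\alpha \, \alpha_w \neq \alpha' \alpha'_w \qquad \text{for all words } w \text{ over } \Lambda,
	\end{equation}
	where $\alpha_w$ and $\alpha'_w$ denote concatenations.
	This is the standard reduction to the modified correspondence problem~\cite[Section~5.2]{sipser}, applied to a universal Turing machine.
	In that reduction only the initial pair depends on the input of the machine, and the match that describes an accepting computation uses this pair only once.

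	Take the symbols to be the nonzero digits in some base $d$, so that a word $\alpha$ is determined by the number $[\alpha]$ that it represents.
	Appending $\alpha_a$ acts on this number by an affine map with integer coefficients.
	With $\phi(x,y) \coloneqq (1,x,y,x^2,xy,y^2)$, there are thus integer $6 \times 6$ matrices $A'_a$ such that
	\[
		\phi([\alpha],[\alpha']) \, A'_w \, v' = \big( [\alpha \, \alpha_w] - [\alpha' \alpha'_w] \big)^2 - 1,
		\qquad v' \coloneqq (-1,0,0,1,-2,1)^{\mathsf{T}}.
	\]
	We apply \Cref{universality} with $r = 9$ to
	\[
		A_a \coloneqq A'_a \oplus \operatorname{diag}(1,\tfrac12,\tfrac14), \qquad v \coloneqq v' \oplus \one.
	\]
	Given $(\alpha,\alpha')$, let $u$ be a positive rational multiple of $\phi([\alpha],[\alpha']) \oplus 0$ that lies in $[-1,1]^9$.
	Then condition \ref{u_pos} is equivalent to~\eqref{pcp}.
	Since $p_u$ and $\hat{p}_u$ are computable from $u$, all three membership problems are $\Pi^0_1$-hard.

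	Concerning semialgebraicity, consider $u(s) \coloneqq 0 \oplus (\frac32 s^2, -\frac52 s, 1)$ for $0 < s \le \frac14$.
	Then
	\[
		u(s) A_w v = \big( 2^{-|w|} - s \big) \big( 2^{-|w|} - \tfrac32 s \big).
	\]
	For every $j \ge 2$, condition \ref{u_pos} thus holds at $s = 2^{-j}$ and fails at $s = \frac34 \cdot 2^{-j}$.
	The preimage of each of our three sets under a polynomial curve therefore has infinitely many connected components.
	A semialgebraic subset of $\R$ has only finitely many.
\end{proof}

The problems remain undecidable if the input is promised to be a no-signaling family of probability distributions, since all other inputs can be recognized and rejected.
Together with \Cref{cwr_remark}, we obtain the following.

\begin{corollary}
	For some fixed numbers of settings and outcomes, it is undecidable whether a rational no-signaling correlation is genuinely LOSR tripartite nonlocal.
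\end{corollary}

By the Tarski--Seidenberg theorem, the vectors that pass a fixed level of \Cref{realization}\ref{r_lp} form a semialgebraic set.
This stays true if the multiplicativity equations of that level are added.

\begin{corollary}
	In the scenarios of \Cref{undecidable}, the non-fanout inflation hierarchy converges, but none of its levels is exact.
\end{corollary}

Cycles are the only obstruction to a finite description.

\begin{theorem}
	\label{dichotomy}
	Consider any network.
	\begin{enumerate}
		\item\label{forest} If it is a forest, then in every scenario on it, $\cG$ consists of those no-signaling families of probability distributions whose marginal on any set of parties is the product of the marginals on the connected components of the induced subgraph.
			In particular, $\cG$ and $\conv\cG$ are semialgebraic and have decidable membership.
		\item\label{nonforest} Otherwise, both parts of \Cref{undecidable} hold with this network in place of the $n$-cycle.
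	\end{enumerate}
\end{theorem}

\begin{proof}
	In \ref{forest}, the conditions are necessary by~\eqref{elimination} and multiplicativity.
	Suppose that $p$ satisfies them.
	View a connected inflation $C$ as an undirected graph whose vertices are its boxes and whose edges are its used wires.
	The map from $C$ to $\Gamma$ is injective on the edges at each vertex, so it sends paths to walks without backtracking.
	Such a walk cannot be closed, since the underlying graph of $\Gamma$ is a forest.
	Hence $C$ embeds into $\Gamma$.

	Let $\omega(C)$ be the corresponding marginal probability of $p$, or $1$ if $C$ has no parties, and extend $\omega$ multiplicatively.
	Two parties of $C$ share a source in $C$ if and only if they are adjacent in the network.
	The assumed factorization therefore gives~\eqref{elimination} for parties, as well as $\omega(D_o) = p(o)$.
	An eliminable source is a component by itself and has value $1$.
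	So $p \in \cG$ by \Cref{realization}.
	The last claim follows from Carath\'eodory's theorem and quantifier elimination over the reals.

	In \ref{nonforest}, a shortest cycle has no chords.
	Give all parties outside of it a single setting and a single outcome.
	It is enough to show that $\cG$ is then the same as for the cycle.
	A realization on the cycle extends by putting the unit object on all other edges.
	Conversely, extend each inflation of the cycle to one of the network, by giving every party its own fresh copy of each further source that it needs.
	Composing a multiplicative valuation with this extension gives a multiplicative valuation on the cycle.
	Since there are no chords, the extension of $D_o$ is what remains of the network's $D_o$ after eliminating the outside parties and the sources between them.
	So the two valuations describe the same $p$.
\end{proof}

\section{Bipartite resources beyond wirings}
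\label{sec_wirings}

Let $\mathcal{W}$ be the set of triangle correlations that can be produced by \newterm{wirings} with shared randomness.
This means that each two parties share finitely many no-signaling boxes, and each party queries its ends of these boxes adaptively and computes its outcome from the answers.
Coiteux-Roy, Wolfe and Renou conjectured that $\conv\cG$ is strictly larger than $\mathcal{W}$~\cite[Section~V.C]{cwr}.

It is known that wirings cannot swap nonlocality along a path of three parties~\cite{spg}.
In the triangle, however, the two outer parties have boxes of their own, and Bierhorst and Prakash used these to simulate the usual witnesses of swapping~\cite{bp}.
A single step of the subtraction in \Cref{sec_univ} rules out such a simulation.

Let Alice and Charlie have binary settings $x$ and $z$ and binary outcomes $a$ and $c$.
Bob has a setting $y \in \{0,1,2\}$.
For $y \in \{0,1\}$ his outcome $b$ is a bit, and for $y = 2$ it is either $\bot$ or a pair of bits $(c_0,c_1)$.\footnote{To have a single outcome set, take the union, and read an outcome of the wrong kind as $0$ or $\bot$, respectively.}
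With $x$ and $z$ independent and uniform, consider the probabilities
\begin{align*}
	q_1 & \coloneqq P(a \oplus b \neq xy) && \text{for uniform } y \in \{0,1\}, \\
	q_2 & \coloneqq P(b = \bot) && \text{for } y = 2, \\
	q_3 & \coloneqq P(b \neq \bot, \; a \oplus c_z = xz) && \text{for } y = 2, \\
	q_4 & \coloneqq P(b \neq \bot, \; c \neq c_z) && \text{for } y = 2.
\end{align*}

\begin{theorem}
	Every correlation in the closure of $\mathcal{W}$ satisfies
	\begin{equation}
		\label{bell}
		q_1 + \tfrac34 \, q_2 + q_3 + q_4 \: \ge \: \tfrac12.
	\end{equation}
	There is a correlation in $\cG$ for which the left-hand side is $\frac{5}{12}$.
\end{theorem}

\begin{proof}
	Since~\eqref{bell} is linear, it suffices to prove it for a wiring without shared randomness.
	Replace the boxes between Alice and Charlie by two independent copies, one for each of them, with the other ends left unused.
	This preserves the Alice--Bob and Bob--Charlie marginals, and hence all the $q_i$.
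	In the modified experiment, let $W$ be the event $a \oplus c = xz$.

	We first bound $P(W)$ from below.
	Let $\alpha_x$, $\beta_y$ and $\gamma_z$ be the expectations of $(-1)^a$, $(-1)^b$ and $(-1)^c$, where $y \in \{0,1\}$.
	Each of the four numbers $|\alpha_x - (-1)^{xy} \beta_y|$ is at most twice the probability of $a \oplus b \neq xy$ for these settings.
	Both $2\alpha_0$ and $2\alpha_1$ are signed sums of the four differences, so that $|\alpha_x| \le 4 q_1$.
	Since Alice and Charlie are now independent,
	\[
		P(W) = \tfrac12 + \tfrac18 \big( \alpha_0 (\gamma_0 + \gamma_1) + \alpha_1 (\gamma_0 - \gamma_1) \big) \ge \tfrac12 - q_1.
	\]

	For an upper bound, take $y = 2$ and condition on the complete record of Bob's queries and answers.
	By no-signaling, its law does not depend on $x$ and $z$.
	The joint probability of the three records is a product over the boxes, and no box connects Alice with Charlie.
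	So given Bob's record, $a$ and $c$ are independent, with laws depending only on $x$ and on $z$, respectively.
	The CHSH inequality then gives $P(W, \, b = \bot) \le \frac34 q_2$.
	Moreover, $P(W, \, b \neq \bot) \le q_3 + q_4$.
	This proves~\eqref{bell}.

	For the second claim, consider the following correlation.
	\begin{itemize}
		\item If $y \in \{0,1\}$, then $a$ and $c$ are independent and uniform, and $b = a \oplus xy$.
		\item If $y = 2$, then with probability $\frac13$ we have $b = \bot$, while $a$ is uniform and $c = a \oplus xz$.
			With probability $\frac23$, we draw independent uniform bits $c_0$, $c_1$ and $z'$, and put
			\[
				a = c_{z'} \oplus xz' \oplus 1, \qquad b = (c_0,c_1), \qquad c = c_z.
			\]
	\end{itemize}
	In the last branch, $a \oplus c = xz$ holds with probability $\frac14$ for all $x$ and $z$.
	Its total probability for $y = 2$ is therefore $\frac13 + \frac23 \cdot \frac14 = \frac12$.
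	Since $a$ and $c$ are uniform, they are independent for all settings.
	Also, the law of $(a,b)$ does not depend on $z$, and that of $(b,c)$ does not depend on $x$.
	By \Cref{dichotomy}\ref{forest}, the correlation is realizable on the path with Bob in the middle, and hence on the triangle.
	It has $q_1 = q_4 = 0$, $q_2 = \frac13$ and $q_3 = \frac16$.
\end{proof}

This correlation contains a Popescu--Rohrlich box and so is not quantum.
It does not answer the question of~\cite{bp} whether bipartite quantum states with entangled measurements can produce a correlation outside $\mathcal{W}$.

\end{document}
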